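\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Om}{\Omega^{\bullet}}

\title{{\bf A short construction of the crossed product calculus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sciandra and Weber proved that a bicovariant calculus on a Hopf algebra $H$ and a $\sigma$-twisted $H$-module calculus on an algebra $B$ combine to a covariant calculus on the crossed product $B\#_\sigma H$, for which the coaction is differentiable. We give a short proof that involves no computation with the cocycle or twisted module conditions. The horizontal forms inherit associativity from $B\#_\sigma H$ through the Leibniz rule, and all forms embed into an ordinary tensor product of differential graded algebras. The first order theorem and its higher order version follow from the same argument.
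\end{abstract}

\tableofcontents

\section{Introduction}

In noncommutative geometry a principal bundle is described by a comodule algebra $A$ over a Hopf algebra $H$, with the coinvariants $B=A^{\mathrm{co}H}$ as its base. The theory of connections requires in addition compatible differential calculi on these three algebras \cite{BrMa}. One would therefore like to assemble a calculus on $A$ from calculi on $B$ and $H$.

For smash products this was done by Pflaum--Schauenburg \cite{PS}. Sciandra--Weber \cite{SW} extended the result to all crossed products $A=B\#_\sigma H$ and hence, by a theorem of Doi--Takeuchi \cite{DoiTak}, to all cleft extensions. Their main theorem \cite[Theorem 3.7]{SW} starts from a bicovariant calculus on $H$ and a calculus on $B$ to which the measure extends and for which $\dd_B\circ\sigma=0$. It asserts that
\[
\Omega^1(A)=(\Omega^1(B)\ot H)\oplus(B\ot\Omega^1(H)),\qquad \dd(b\ot h)=\dd_Bb\ot h+b\ot\dd_Hh
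\]
is a right $H$-covariant calculus and that the coaction of $A$ is differentiable. The original proof extends the twisted module condition to $\Omega^1(B)$ and combines it with the cocycle condition to obtain the three associativity laws of a bimodule on each of the two summands. Covariance, the Leibniz rule and differentiability are further computations, and a second series of computations deals with higher order forms.

In this paper we replace these verifications by two observations. The first is that \emph{the Leibniz rule propagates associativity} (Section \ref{sec:hor}). For any product, the elements $z$ with $(xy)z=x(yz)$ for all $x,y$ form a subalgebra which is stable under derivations. On the horizontal forms $P=\Om(B)\ot H$ it thus suffices to take $z\in A$, and then the identity reduces to the associativity of $A$. The second is that \emph{the construction is natural in the forms on $H$} (Section \ref{sec:first}). Naturality with respect to the left coaction of $\Om(H)$ gives an embedding
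\[
\Om(B)\ot\Om(H)\hookrightarrow P\ot\Om(H)
\]
into an untwisted tensor product, where associativity and the Leibniz rule already hold. Naturality with respect to the right coaction gives covariance, and the sum of the two resulting maps, suitably projected, is the differential of the coaction. No new computation is needed for higher order forms (Section \ref{sec:higher}). The definitions are collected in Section \ref{sec:prel}, and no result of \cite{SW} is assumed.

Let us say what is taken from earlier work. Theorems \ref{thm:main} and \ref{thm:higher} and the formulas for the calculus are due to Sciandra--Weber; their construction is reviewed in \cite[Section 6.4]{DLW} and \cite[Section 4.3.3]{DD}. Two short steps, Lemma \ref{lem:measure} and equation \eqref{eq:gen}, are graded versions of steps in their proof. They also remark that $P$ is itself a crossed product. Building a calculus from its horizontal forms is an approach of \DJ ur\dj evi\'c \cite{Dur}, which \'Ca\'ci\'c \cite{Cac} applies to smash products. Lemma \ref{lem:nucleus} is the graded form of a standard fact on nuclei of nonassociative algebras, cf.\ \cite[Chapter II]{Schafer}. Smash products with a comodule algebra in place of $H$ are classical, see \cite{Tak} and \cite[Appendix B]{Pf}, and our embedding is the usual identification of such a product with a cotensor product. Its component $\Omega^1(A)\to A\ot\Omega^1(H)$ occurs in \cite{PS,SW} in connection with the differentiability of the coaction. Our contribution is to use the nucleus and this embedding to prove that the calculus exists.

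\section{Preliminaries}\label{sec:prel}

We work over a field $\Bbbk$ and fix a Hopf algebra $H$ with coproduct $\Delta(h)=h_1\ot h_2$ and counit $\varepsilon$. Left and right coactions are written $\gamma\mapsto\gamma_{-1}\ot\gamma_0$ and $\gamma\mapsto\gamma_0\ot\gamma_1$. Gradings are by $\mathbb{N}$, and $|x|$ is the degree of a homogeneous element $x$. Products of forms are written by juxtaposition.

\subsubsection*{Crossed product algebras}

Let $B$ be an algebra with a linear map $H\ot B\to B$, $h\ot b\mapsto h\cdot b$, called the \textit{measure}, and a convolution invertible linear map $\sigma\colon H\ot H\to B$, such that
\begin{equation}\label{eq:norm}
h\cdot(bb')=(h_1\cdot b)(h_2\cdot b'),\qquad 1\cdot b=b,\qquad h\cdot1=\sigma(h\ot1)=\sigma(1\ot h)=\varepsilon(h)1.
\end{equation}
Then $B$ is a \textit{$\sigma$-twisted left $H$-module algebra} if the product
\begin{equation}\label{eq:A}
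(b\ot h)(b'\ot g)=b(h_1\cdot b')\sigma(h_2\ot g_1)\ot h_3g_2
\end{equation}
on $B\ot H$ is associative. This requirement is usually stated in the equivalent form of a twisted module condition and a cocycle condition \cite[Lemma 7.1.2]{Mon}, which we shall not need. The resulting algebra is the \textit{crossed product}
\[
A:=B\#_\sigma H.
\]
It is a right $H$-comodule algebra with coaction $\rho=\Id\ot\Delta$. These data are fixed for the rest of the paper.

\subsubsection*{Noncommutative differential calculi}

A \textit{differential graded algebra} (DGA) is a graded associative unital algebra with a linear map $\dd$ of degree $1$ such that $\dd^2=0$ and the Leibniz rule $\dd(xy)=(\dd x)y+(-1)^{|x|}x\,\dd y$ holds. Morphisms preserve degrees, products, units and differentials. The tensor product of two DGAs is a DGA with
\[
(x\ot e)(x'\ot e')=(-1)^{|e||x'|}xx'\ot ee',\qquad \dd(x\ot e)=\dd x\ot e+(-1)^{|x|}x\ot\dd e.
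\]
We view $H$ as a DGA concentrated in degree $0$.

A \textit{differential calculus} (DC) on an algebra $R$ is a DGA $\Om(R)$ with $\Omega^0(R)=R$ which is spanned by the elements $r^0\dd r^1\cdots\dd r^n$ with $r^i\in R$. Since $(\dd r)r'=\dd(rr')-r\,\dd r'$, it is equivalent to ask that $R$ and $\dd R$ generate $\Om(R)$ as an algebra. In particular, two DGA morphisms defined on a DC are equal if they agree in degree $0$. An algebra map is \textit{differentiable} if it extends to a DGA morphism between the given calculi. A DC on a right $H$-comodule algebra $R$ is \textit{right $H$-covariant} if the coaction extends to a coaction $\Om(R)\to\Om(R)\ot H$ which is a DGA morphism. A DC on $H$ is \textit{bicovariant} if $\Delta$ extends in this way to a left coaction $\lambda$ and to a right coaction $\rho_H$, which make $\Om(H)$ a bicomodule.

A \textit{first order differential calculus} (FODC) on $R$ is an $R$-bimodule $\Omega^1(R)$ with a derivation $\dd\colon R\to\Omega^1(R)$ such that $\Omega^1(R)=R\,\dd R$. It is right $H$-covariant if $\Omega^1(R)$ has a right coaction for which both actions and $\dd$ are colinear. Left covariance and bicovariance are analogous. Degrees $0$ and $1$ of a DC form a FODC. Conversely, a FODC becomes a DC, its \textit{extension by zero}, on setting $\Omega^n(R)=0$ for $n\geq2$. Both operations preserve covariance and bicovariance. Given FODCi on $A$ and $H$, the coaction $\rho$ is \textit{differentiable} if there is a linear map $\widehat\rho\colon\Omega^1(A)\to(\Omega^1(A)\ot H)\oplus(A\ot\Omega^1(H))$ such that
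\begin{equation}\label{eq:diffable}
\widehat\rho(a\xi a')=\rho(a)\widehat\rho(\xi)\rho(a'),\qquad \widehat\rho(\dd a)=(\dd\ot\Id+\Id\ot\dd)\rho(a)
\end{equation}
for all $a,a'\in A$ and $\xi\in\Omega^1(A)$.

\section{The crossed product calculus}\label{sec:main}

We first construct the horizontal forms, which depend only on the calculus on $B$. The calculus on $H$ is added in Section \ref{sec:first}, where the main theorem is proved.

\subsection{Horizontal forms}\label{sec:hor}

The following is the hypothesis of \cite[Definitions 3.3 and 3.14]{SW}, with the two conditions on the measure combined into one formula.

\begin{definition}\label{def:twisted}
A DC $\Om(B)$ is a $\sigma$-twisted $H$-module DC if $\dd\circ\sigma=0$ and there are linear maps $H\ot\Omega^n(B)\to\Omega^n(B)$ such that
\begin{equation}\label{eq:measure}
h\cdot(b^0\dd b^1\cdots\dd b^n)=(h_1\cdot b^0)\,\dd(h_2\cdot b^1)\cdots\dd(h_{n+1}\cdot b^n).
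\end{equation}
A FODC on $B$ is a $\sigma$-twisted $H$-module FODC if the same holds for $n=1$, that is, if its extension by zero is a $\sigma$-twisted $H$-module DC.
\end{definition}

From now on $\Om(B)$ denotes a $\sigma$-twisted $H$-module DC.

\begin{lemma}\label{lem:measure}
For all $h\in H$ and $\omega,\eta\in\Om(B)$ we have
\[
1\cdot\omega=\omega,\qquad h\cdot\dd\omega=\dd(h\cdot\omega),\qquad h\cdot(\omega\eta)=(h_1\cdot\omega)(h_2\cdot\eta).
\]
\end{lemma}

\begin{proof}
The first two identities, and the third for $\omega\in B$, are read off from \eqref{eq:measure} and \eqref{eq:norm}. Since $(\dd b)\eta=\dd(b\eta)-b\,\dd\eta$, they imply
\[
h\cdot((\dd b)\eta)=\dd\big((h_1\cdot b)(h_2\cdot\eta)\big)-(h_1\cdot b)\,\dd(h_2\cdot\eta)=(h_1\cdot\dd b)(h_2\cdot\eta).
\]
The forms $\omega$ which satisfy the third identity for all $h$ and $\eta$ make up a subalgebra. It contains $B$ and $\dd B$, so it is $\Om(B)$.
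\end{proof}

\begin{lemma}\label{lem:nucleus}
Let $P$ be a graded algebra, not assumed to be associative, with a linear map $\dd$ of degree $1$ that satisfies the Leibniz rule. Then the right nucleus
\[
N:=\{z\in P\mid (xy)z=x(yz)\ \text{for all}\ x,y\in P\}
\]
is a subspace which is closed under the product and under $\dd$.
\end{lemma}

\begin{proof}
For $z,w\in N$ we have $(xy)(zw)=((xy)z)w=(x(yz))w=x((yz)w)=x(y(zw))$. Put $[x,y,z]:=(xy)z-x(yz)$. For homogeneous $x,y$ the Leibniz rule gives
\[
\dd[x,y,z]=[\dd x,y,z]+(-1)^{|x|}[x,\dd y,z]+(-1)^{|x|+|y|}[x,y,\dd z].
\]
If $z\in N$, the first three brackets vanish, and hence so does the last.
\end{proof}

\begin{proposition}\label{prop:hor}
The graded vector space $P:=\Om(B)\ot H$ is a DGA with $P^0=A$, where
\begin{equation}\label{eq:P}
(\omega\ot h)(\eta\ot g):=\omega(h_1\cdot\eta)\sigma(h_2\ot g_1)\ot h_3g_2,\qquad \dd(\omega\ot h):=\dd\omega\ot h.
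\end{equation}
\end{proposition}

\begin{proof}
The element $1\ot1$ is a unit and $\dd^2=0$. The Leibniz rule follows from that of $\Om(B)$, because $\dd$ commutes with the measure and vanishes on the values of $\sigma$. It remains to prove associativity.

Identify $\omega\in\Om(B)$ with $\omega\ot1$ and write $j(h):=1\ot h$. Then $\omega(\eta\ot g)=\omega\eta\ot g$, so every element of $P$ is a sum of iterated products of elements of $B$, $\dd B$ and $j(H)$. By Lemma \ref{lem:nucleus} it therefore suffices to show that $A\subseteq N$. For $u,u'\in P$ we have
\[
(\omega u)u'=\omega(uu'),\qquad (\omega\ot h)(\eta u)=\big(\omega(h_1\cdot\eta)\big)\big(j(h_2)u\big).
\]
The first identity is immediate from \eqref{eq:P}. In the second, for $u=\eta'\ot g$, both sides equal $\omega(h_1\cdot\eta)(h_2\cdot\eta')\sigma(h_3\ot g_1)\ot h_4g_2$ by Lemma \ref{lem:measure}. Now let $a\in A$, and let $x=\omega\ot h$ and $y=\eta a'$ with $a'\in A$; elements of either kind span $P$. The two identities give
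\[
(xy)a=\big(\omega(h_1\cdot\eta)\big)\big((j(h_2)a')a\big),\qquad x(ya)=\big(\omega(h_1\cdot\eta)\big)\big(j(h_2)(a'a)\big).
\]
These agree because $A$ is associative.
\end{proof}

\subsection{Crossed product 1-forms}\label{sec:first}

By a \textit{left comodule DGA} we mean a DGA $C$ with a left coaction $\lambda\colon C\to H\ot C$ that is a DGA morphism. We write $\Om(B)\#_\sigma C$ for the tensor product of complexes $\Om(B)\ot C$ with the product
\begin{equation}\label{eq:product}
(\omega\ot\gamma)(\eta\ot\gamma'):=(-1)^{|\gamma||\eta|}\,\omega(\gamma_{-2}\cdot\eta)\sigma(\gamma_{-1}\ot\gamma'_{-1})\ot\gamma_0\gamma'_0,
\end{equation}
which is not yet known to be associative. For $C=H$ this is the DGA $P$.

\begin{lemma}\label{lem:natural}
Let $C,C'$ be left comodule DGAs and $E$ a DGA. Let $f\colon C\to C'\ot E$ be a left colinear DGA morphism, where $H$ coacts on the factor $C'$ only. Then
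\[
\Id\ot f\colon\Om(B)\#_\sigma C\longrightarrow(\Om(B)\#_\sigma C')\ot E
\]
preserves products and differentials.
\end{lemma}

\begin{proof}
The definition of $\Om(B)\#_\sigma C$ uses only the grading, product, differential and coaction of $C$, all of which $f$ preserves. So the claim holds with target $\Om(B)\#_\sigma(C'\ot E)$. This target coincides with $(\Om(B)\#_\sigma C')\ot E$: both are the tensor product of the same three complexes, and in both the product of $\omega\ot\gamma\ot e$ and $\eta\ot\gamma'\ot e'$ is $(-1)^{|e|(|\eta|+|\gamma'|)}(\omega\ot\gamma)(\eta\ot\gamma')\ot ee'$.
\end{proof}

\begin{proposition}\label{prop:calculus}
Let $\Om(H)$ be a bicovariant DC on $H$. Then $\Om(A):=\Om(B)\#_\sigma\Om(H)$ is a right $H$-covariant DC on $A$ with coaction $\rho':=\Id\ot\rho_H$. Moreover,
\[
\kappa:=\Id\ot\lambda\colon\Om(A)\longrightarrow P\ot\Om(H)
\]
is an injective DGA morphism which equals $\rho$ in degree $0$.
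\end{proposition}

\begin{proof}
The map $\lambda\colon\Om(H)\to H\ot\Om(H)$ is left colinear by coassociativity. By Lemma \ref{lem:natural}, with $C'=H$ and $E=\Om(H)$, the map $\kappa$ preserves products and differentials. It sends $1\ot1$ to the unit and has the left inverse $\Id\ot\varepsilon\ot\Id$. Its target is a DGA by Proposition \ref{prop:hor}, hence $\Om(A)$ is a DGA.

The map $\rho_H\colon\Om(H)\to\Om(H)\ot H$ is left colinear because $\Om(H)$ is a bicomodule. By Lemma \ref{lem:natural}, with $C'=\Om(H)$ and $E=H$, the coaction $\rho'$ is a DGA morphism. In degree $0$ both $\kappa$ and $\rho'$ equal $\Id\ot\Delta=\rho$.

Finally, let $G$ be the subalgebra generated by $A$ and $\dd A$. It contains $\Om(B)\ot H$, since $\dd(b\ot1)=\dd b\ot1$. For $\omega\in\Om(B)$, $\gamma\in\Omega^n(H)$ and $h\in H$, formula \eqref{eq:product} and $\lambda(\dd h)=h_1\ot\dd h_2$ give
\begin{equation}\label{eq:gen}
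\big(\omega\sigma^{-1}(\gamma_{-1}\ot h_1)\ot\gamma_0\big)\,\dd(1\ot h_2)=\omega\sigma^{-1}(\gamma_{-2}\ot h_1)\sigma(\gamma_{-1}\ot h_2)\ot\gamma_0\,\dd h_3=\omega\ot\gamma\,\dd h.
\end{equation}
The elements $\gamma\,\dd h$ span $\Omega^{n+1}(H)$. By induction $G$ contains $\Om(B)\ot\Omega^n(H)$ for all $n$, so $\Om(A)$ is a DC.
\end{proof}

The main theorem is the degree $1$ part of this proposition.

\begin{theorem}[{\cite[Theorem 3.7]{SW}}]\label{thm:main}
Let $(\Omega^1(B),\dd_B)$ be a $\sigma$-twisted $H$-module FODC and $(\Omega^1(H),\dd_H)$ a bicovariant FODC. Then
\[
\Omega^1(A):=(\Omega^1(B)\ot H)\oplus(B\ot\Omega^1(H)),\qquad \dd(b\ot h):=\dd_Bb\ot h+b\ot\dd_Hh
\]
is a right $H$-covariant FODC on $A=B\#_\sigma H$, and $\rho$ is differentiable with respect to it. On $\xi=\beta\ot h+b\ot\gamma\in\Omega^1(A)$ the actions and the coaction are
\begin{align*}
(b'\ot g)\,\xi&=b'(g_1\cdot\beta)\sigma(g_2\ot h_1)\ot g_3h_2+b'(g_1\cdot b)\sigma(g_2\ot\gamma_{-1})\ot g_3\gamma_0,\\
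\xi\,(b'\ot g)&=\beta(h_1\cdot b')\sigma(h_2\ot g_1)\ot h_3g_2+b(\gamma_{-2}\cdot b')\sigma(\gamma_{-1}\ot g_1)\ot\gamma_0g_2,\\
\rho'(\xi)&=\beta\ot h_1\ot h_2+b\ot\gamma_0\ot\gamma_1.
\end{align*}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:calculus} to the extensions by zero of the two calculi. Degrees $0$ and $1$ of the resulting DC form a right $H$-covariant FODC. Its coaction is $\Id\ot\rho_H$, and the displayed actions are instances of \eqref{eq:product}.

In degree $1$ the map $\kappa$ takes values in the direct sum of $A\ot H$-bimodules $(P^1\ot H)\oplus(A\ot\Omega^1(H))$. Let $v\colon\Omega^1(A)\to A\ot\Omega^1(H)$ be its second component. Since $\rho'$ and $\kappa$ are DGA morphisms extending $\rho$, both $\rho'$ and $v$ satisfy the first condition in \eqref{eq:diffable}, and
\[
\rho'(\dd a)=(\dd\ot\Id)\rho(a),\qquad v(\dd a)=(\Id\ot\dd_H)\rho(a).
\]
Thus $\widehat\rho:=\rho'+v$ satisfies both conditions.
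\end{proof}

\begin{remark}
The quantum principal bundle structure now follows as in \cite[Section 3.4]{SW}. Let $S$ be the antipode and put $\phi(\gamma):=S(\gamma_{-1})\gamma_0\in{}^{\mathrm{co}H}\Omega^1(H)$. The map $(\Id\ot\phi)\circ v$ sends $a\,\dd a'$ to $aa'_0\ot S(a'_1)\dd_Ha'_2$, so it is the vertical map. It vanishes on the horizontal forms $\Omega^1(B)\ot H$. On $B\ot\Omega^1(H)$ it is $b\ot\gamma\mapsto b\ot\gamma_{-2}\ot S(\gamma_{-1})\gamma_0$, a bijection onto $A\ot{}^{\mathrm{co}H}\Omega^1(H)$ with inverse $b\ot h\ot\gamma\mapsto b\ot h\gamma$. Hence the Atiyah sequence
\[
0\longrightarrow\Omega^1(B)\ot H\longrightarrow\Omega^1(A)\longrightarrow A\ot{}^{\mathrm{co}H}\Omega^1(H)\longrightarrow0
\]
is exact.
\end{remark}

\subsection{Higher order forms}\label{sec:higher}

Proposition \ref{prop:calculus} already provides forms of every degree. The differentiability of $\rho$ in all degrees is a third application of Lemma \ref{lem:natural}.

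\begin{theorem}[{\cite[Section 3.3]{SW}}]\label{thm:higher}
Let $\Om(B)$ be a $\sigma$-twisted $H$-module DC, and let $\Om(H)$ be a DC on $H$ such that $\Delta$ extends to a DGA morphism $\Om(\Delta)\colon\Om(H)\to\Om(H)\ot\Om(H)$. Then $\Om(A)=\Om(B)\#_\sigma\Om(H)$ is a right $H$-covariant DC on $A$, and $\rho$ extends to the DGA morphism
\[
\Id\ot\Om(\Delta)\colon\Om(A)\longrightarrow\Om(A)\ot\Om(H).
\]
\end{theorem}

\begin{proof}
The projection $p\colon\Om(H)\to H$ onto degree $0$ is a DGA morphism, and so are $\lambda:=(p\ot\Id)\circ\Om(\Delta)$ and $\rho_H:=(\Id\ot p)\circ\Om(\Delta)$. The bicomodule axioms for $\lambda$ and $\rho_H$, as well as the colinearity condition
\[
(\lambda\ot\Id)\circ\Om(\Delta)=(\Id\ot\Om(\Delta))\circ\lambda,
\]
are equalities between DGA morphisms defined on $\Om(H)$. In degree $0$ they are the coalgebra axioms of $H$, so they hold in all degrees. Thus $\Om(H)$ is bicovariant and Proposition \ref{prop:calculus} gives the first claim. The second is Lemma \ref{lem:natural} for $f=\Om(\Delta)$.
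\end{proof}

\begin{remark}
The condition $\dd\circ\sigma=0$ is invoked only for the Leibniz rule in Proposition \ref{prop:hor}, and the invertibility of $\sigma$ only in \eqref{eq:gen}. The proofs of Theorems \ref{thm:main} and \ref{thm:higher} do not use the antipode, so they apply to any bialgebra $H$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BrMa} T.~Brzezi\'nski and S.~Majid, \textit{Quantum group gauge theory on quantum spaces}, Comm. Math. Phys. \textbf{157} (1993), 591--638.

\bibitem{Cac} B.~\'Ca\'ci\'c, \textit{Classical gauge theory on quantum principal bundles}, arXiv:2108.13789.

\bibitem{DD} A.~Del Donno, \textit{Differential calculi on quantum principal bundles in the \DJ ur\dj evi\'c approach}, M.Sc. thesis, Universit\`a di Bologna, arXiv:2406.16882.

\bibitem{DLW} A.~Del Donno, E.~Latini and T.~Weber, \textit{On the \DJ ur\dj evi\'c approach to quantum principal bundles}, arXiv:2404.07944.

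\bibitem{DoiTak} Y.~Doi and M.~Takeuchi, \textit{Cleft comodule algebras for a bialgebra}, Comm. Algebra \textbf{14} (1986), 801--817.

\bibitem{Dur} M.~\DJ ur\dj evi\'c, \textit{On differential structures on quantum principal bundles}, arXiv:q-alg/9412004.

\bibitem{Mon} S.~Montgomery, \textit{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series in Mathematics 82, American Mathematical Society, 1993.

\bibitem{Pf} M.~J.~Pflaum, \textit{Quantum groups on fibre bundles}, Comm. Math. Phys. \textbf{166} (1994), 279--315; arXiv:hep-th/9401085.

\bibitem{PS} M.~J.~Pflaum and P.~Schauenburg, \textit{Differential calculi on noncommutative bundles}, Z. Phys. C \textbf{76} (1997), 733--744; arXiv:q-alg/9612030.

\bibitem{Schafer} R.~D.~Schafer, \textit{An Introduction to Nonassociative Algebras}, Academic Press, 1966.

\bibitem{SW} A.~Sciandra and T.~Weber, \textit{Noncommutative differential geometry on crossed product algebras}, J. Algebra \textbf{664} (2025), 129--176; arXiv:2308.14662.

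\bibitem{Tak} M.~Takeuchi, \textit{$\mathrm{Ext}_{\mathrm{ad}}(\mathrm{Sp}\,R,\mu^A)\simeq\widehat{\mathrm{Br}}(A/k)$}, J. Algebra \textbf{67} (1980), 436--475.

\end{thebibliography}

\end{document}
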